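\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\begin{document}

\begin{center}
{\Large\bf The Second Clock Effect in Kaluza-Klein Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Extra dimensions can change the mass and spin of a particle. For a general analytic Kaluza-Klein metric with any number of spacelike extra dimensions, we determine exactly when these changes are independent of the worldline. For compact extra dimensions, the mass has this property if and only if the spacetime metric does not involve the extra coordinates, the gauge-covariant derivative of the internal metric is an internal Killing tensor, and the gauge field strength is an internal Killing vector. The magnitude of spin has it only when it is constant. If position-dependent units are allowed, mass and spin both have it precisely in warped products. In five dimensions, the condition on the mass leaves only two kinds of vacuum solutions: those obeying the cylinder condition and the canonical metric.

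\begin{itemize}
\item PACS numbers: 04.20.Cv, 04.50.Cd
\end{itemize}
\end{abstract}

\section{Introduction}

A measurement is a comparison with a standard, and a standard is useful only if two copies of it agree whenever they are brought together. In general relativity the mass and spin of an ideal particle meet this requirement, since they are constant along its worldline. A variable mass can meet it as well, provided its value at an event does not depend on how the particle got there. Otherwise, identical atoms with different pasts would tick at different rates. This is the second clock effect, on account of which Einstein objected to Weyl's unified theory [1].

Liu and Mashhoon [2] showed that mass and spin generally vary when the spacetime metric depends on extra coordinates. In one 5D vacuum model, and for special initial data, they found that the two vary in proportion. The ambiguity in the definition of the 4D mass was subsequently examined by Seahra and Wesson [3], and Ponce de Leon [4] gave an invariant definition together with its rate of change in five dimensions. Baptista [5] obtained this rate, and the condition for it to vanish, for arbitrary internal spaces and gauge fields when the spacetime metric is independent of the extra coordinates. The 5D spin equations have been reduced to four dimensions in [6, 7]. These works describe the variation along a single worldline. To our knowledge, it has not been determined when the accumulated variation depends on the worldline.

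We solve this problem here for any number of extra dimensions, with no symmetry assumption. In section 2 we obtain the necessary and sufficient condition for the mass to be independent of its history, and integrate the law of mass variation whenever it holds. We also show that if the light cones depend on the extra coordinates, ordinary forces can increase the mass without bound in an arbitrarily small region. The general condition involves derivatives of all orders, but we prove in section 3 that it reduces to Killing equations for compact extra dimensions. Section 4 settles the corresponding question for spin. In section 5 we show that the model of [2] is the only 5D vacuum solution without the cylinder condition in which a choice of units can remove the second clock effect. The results are discussed in section 6.

\section{Memory of the Inertial Mass}

Let the bulk be a connected bundle over spacetime, with coordinates $x^\mu$ on the base and $y^i$, $i=1,\dots,N$, on its connected spacelike fibers. The most general metric is
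\begin{equation}\label{metric}
dS^2=g_{\mu\nu}dx^\mu dx^\nu-h_{ij}(dy^i+A^i_\mu dx^\mu)(dy^j+A^j_\nu dx^\nu),
\end{equation}
where $g$, $h$ and $A$ all depend on $(x,y)$, $g$ has signature $(+---)$ and $h$ is positive definite. Gauge transformations are the changes $y\to y'(x,y)$. We take the metric and all observables to be real analytic, and the normal forms given below are local. No field equations are imposed unless stated.

We call the $\partial_i$ vertical and the vectors $E_\mu=\partial_\mu-A^i_\mu\partial_i$ orthogonal to them horizontal. A 4D vector $w^\mu$ is identified with $w^\mu E_\mu$. The departure from a product metric is described by
\begin{equation}\label{KTF}
K_{i\mu\nu}=\tfrac12\partial_i g_{\mu\nu},\quad
T_{\mu ij}=\tfrac12(\partial_\mu-{\cal L}_{A_\mu})h_{ij},\quad
F^i_{\mu\nu}\partial_i=-[E_\mu,E_\nu],
\end{equation}
where ${\cal L}$ is the Lie derivative along the fiber.

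A particle of bulk mass $M>0$ has momentum $P=m(u+v)$. Here $ds^2=g_{\mu\nu}dx^\mu dx^\nu$, $u^\mu=dx^\mu/ds$ and $v^i=dy^i/ds+A^i_\mu u^\mu$. Its inertial mass $m$ is the length of the horizontal part of $P$ [4, 5], so that
\begin{equation}\label{mass}
m^2=M^2+h^{ij}\pi_i\pi_j,\qquad \pi_i=m\,h_{ij}v^j .
\end{equation}
As in [2], we allow ordinary 4D forces. That is, $DP/ds=m\,{\sf a}$, where $D/ds$ is the bulk covariant derivative and ${\sf a}$ is horizontal and orthogonal to $u$. Such a force preserves $M$ and has no vertical component. The Euler-Lagrange equations for $y^i$ that follow from $-\frac12(dS/d\tau)^2$, with $d\tau=ds/m$, therefore hold as for a free particle. For an arbitrary parameter $\lambda$, with $w^\mu=dx^\mu/d\lambda$ and $|w|=(g_{\mu\nu}w^\mu w^\nu)^{1/2}$, they read
\begin{equation}\label{ham}
\begin{split}
\frac{dy^i}{d\lambda}&=|w|v^i-A^i_\mu w^\mu,\\
\frac{d\pi_i}{d\lambda}&=-|w|\,\partial_i m-\frac{m}{|w|}K_{i\mu\nu}w^\mu w^\nu+\pi_j\,\partial_iA^j_\mu\,w^\mu ,
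\end{split}
\end{equation}
where $m$ is the function (\ref{mass}) of $(x,y,\pi)$. These are Hamilton's equations for
\begin{equation}\label{H}
H=m|w|-\cA_\mu w^\mu,\qquad \cA_\mu=A^i_\mu\pi_i .
\end{equation}
Conversely, any timelike solution of (\ref{ham}) is a bulk curve with $P^2=M^2$ whose acceleration is horizontal and orthogonal to $P$, hence to $u$. The spacetime path may thus be prescribed freely. Corners represent impulsive forces, under which $y$ and $\pi$ are continuous.

Let $\{\ ,\ \}$ be the Poisson bracket in $(y,\pi)$ at fixed $x$, with $\{y^i,\pi_j\}=\delta^i_j$. The operators $D_\mu=\partial_\mu+\{\cA_\mu,\ \}$ obey the Leibniz rule for this bracket, and $[D_\mu,D_\nu]=\{\cF_{\mu\nu},\ \}$ with
\begin{equation}\label{F}
\cF_{\mu\nu}=\partial_\mu\cA_\nu-\partial_\nu\cA_\mu+\{\cA_\mu,\cA_\nu\}=F^i_{\mu\nu}\pi_i .
\end{equation}
An observable $\Phi(x,y,\pi)$ evolves according to
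\begin{equation}\label{evol}
\frac{d\Phi}{d\lambda}=w^\mu D_\mu\Phi+\frac{\{\Phi,G_{\mu\nu}\}w^\mu w^\nu}{2m|w|},
\qquad G_{\mu\nu}=m^2g_{\mu\nu}.
\end{equation}
In particular, since $D_\mu m^2=-2T_\mu{}^{ij}\pi_i\pi_j$,
\begin{equation}\label{rate}
\frac1m\frac{dm}{ds}=-K_{i\mu\nu}v^iu^\mu u^\nu-T_{\mu ij}u^\mu v^iv^j .
\end{equation}
This combines the formulas of [4] and [5]. The mass $m_*$ of [2] is defined, for $A=0$, by the first term with the opposite sign. Thus $m_*\propto1/m$ whenever $A=T=0$, as for all metrics $dS^2=ds^2-dy^2$, and our results then apply to $m_*$ too.

Consider now twin particles that leave a common state $(x,y,\pi)$, follow different future-directed, piecewise smooth timelike worldlines, and arrive at the same spacetime event. Their final values of $y$, which a 4D observer does not prescribe, may differ. We say that $\Phi$ {\it has no memory} if every state has a neighborhood such that all twins that remain in it end with equal values of $\Phi$.

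An elementary fact will be needed twice. {\it If $q$ is a quadratic form on a Lorentzian vector space of dimension at least two and $q(w)/|w|$ is additive on the future cone, then $q=0$.} Indeed, a continuous additive function on an open convex cone is the restriction of a linear form $l$. If $l\neq0$, then $q^2=l^2g(w,w)$ would make $g(w,w)$ the square of a linear form, whereas its rank is at least two.

Suppose that $\Phi$ has no memory. Let one twin make the successive coordinate displacements $\epsilon w_1$ and $\epsilon w_2$, and the other the single displacement $\epsilon(w_1+w_2)$. Agreement at order $\epsilon$ means that the right side of (\ref{evol}) is additive in $w$. Hence
\begin{equation}\label{first}
\{\Phi,G_{\mu\nu}\}=0 .
\end{equation}
Next, prolong the worldlines of any pair of twins by a common short segment with tangent $w$. They must continue to agree on $\Phi$, and therefore on $d\Phi/d\lambda=w^\mu D_\mu\Phi$. In a small neighborhood there are four independent choices of $w$ that are timelike for both twins. It follows that $D_\mu\Phi$ has no memory either, and also satisfies (\ref{first}).

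Finally, let the twins make the displacements $\epsilon w_1$ and $\epsilon w_2$ in opposite orders. By what has just been shown, their values of $\Phi$ differ by $\epsilon^2w_1^\mu w_2^\nu[D_\mu,D_\nu]\Phi+O(\epsilon^3)$, so that $\{\Phi,\cF_{\mu\nu}\}=0$. The same conclusions hold for every $D^k\Phi$, where $D^k$ denotes any product of $k$ operators $D_\mu$. The Leibniz rule and induction on $l$ now give
\begin{equation}\label{all}
\{D^k\Phi,D^lG_{\mu\nu}\}=0,\qquad \{D^k\Phi,D^l\cF_{\mu\nu}\}=0\qquad(k,l\geq0).
\end{equation}

To see that these conditions suffice, we proceed as in the holonomy theory of analytic connections [8]. Choose an event $x_0$, put $\xi=x-x_0$, and label the fibers so that $y$ is constant on the horizontal lifts of the rays from $x_0$. In this radial gauge $\xi^\mu\cA_\mu=0$. The Taylor coefficients of any function along a ray are therefore its $D$-derivatives at $x_0$, and (\ref{F}) gives
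\begin{equation}\label{radial}
\cA_\nu(x_0+\xi)=\int_0^1t\,\xi^\mu\cF_{\mu\nu}(x_0+t\xi)\,dt .
\end{equation}
Summing the Taylor series, we find from (\ref{all}) that for all $x$ and $x'$ near $x_0$
\begin{equation}\label{two}
\{\Phi(x),G_{\mu\nu}(x')\}=0,\qquad \{\Phi(x),\cA_\mu(x')\}=0 .
\end{equation}
Let $x$ be the final event of a worldline. By (\ref{two}), the function $\Phi(x,\cdot,\cdot)$ commutes with the Hamiltonian (\ref{H}) at every stage of the journey and is conserved. The final value of $\Phi$ is thus $\Phi(x,y_0,\pi_0)$, where $y_0$ and $\pi_0$ are the initial data, and does not depend on the path.

Let us apply this criterion to the mass. Since the physical conformal frame is a matter of interpretation [3, 4], we admit any {\it calibration} $\Phi=f(x,y,m)$ with $\partial f/\partial m\neq0$. By (\ref{first}), $\Phi$ commutes with the ratio of any two components of $g$. Hence $v^i\partial_i$ annihilates these ratios for every $v$, and
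\begin{equation}\label{conf}
g_{\mu\nu}=\Omega^2(x,y)\,\tilde g_{\mu\nu}(x).
\end{equation}
Then $G_{\mu\nu}=Q\tilde g_{\mu\nu}$, where $Q=\Omega^2m^2$ is the squared mass in the units of $\tilde g$. Writing $\Phi=\tilde f(x,y,Q)$, we obtain $h^{ij}\pi_j\partial_i\tilde f=0$ from (\ref{first}). At fixed $(x,y,Q)$ the covector $\pi$ ranges over a sphere about the origin, so that $\partial_i\tilde f=0$. Consequently $\Phi$ has no memory exactly when $Q$ has none. We have proved:

\medskip\noindent
(I) {\it Some calibration of the mass has no memory if and only if equation {\rm(\ref{conf})} holds and, in a radial gauge about each event,}
\begin{equation}\label{crit}
\{Q(x),Q(x')\}=0,\qquad\{Q(x),\cA_\mu(x')\}=0 .
\end{equation}
{\it Every such calibration is locally a function of $x$ and $Q$. In particular, $m$ itself qualifies if and only if these conditions hold with $\Omega=1$.}

\medskip\noindent
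Under these conditions, equation (\ref{rate}) has the same local integral along all worldlines, free or accelerated:
\begin{equation}\label{law}
\Omega^2(x,y)\,m^2=\Omega^2(x,y_0)\left[M^2+h^{ij}(x,y_0)\pi_{0i}\pi_{0j}\right].
\end{equation}
Commuting families of quadratic Hamiltonians such as (\ref{crit}) are familiar from the block separation of the Hamilton-Jacobi equation [9].

Condition (\ref{conf}) also governs how large the variation can be. If it holds, then $K_{i\mu\nu}u^\mu u^\nu=\partial_i\ln\Omega$. Since $h_{ij}v^iv^j<1$, equation (\ref{rate}) locally bounds $|\Delta\ln m|$ by a constant times the coordinate length of the spacetime path, whatever the forces.

If (\ref{conf}) fails, it fails on a dense set by analyticity. A quadratic form that vanishes on the light cone is a multiple of $g$. At any point of that set there is therefore a null vector $n$ with $c_i=K_{i\mu\nu}n^\mu n^\nu\neq0$. Choose orthonormal horizontal fields with $e_0+e_1=n$ at this point, and guide the particle so that $u=\gamma(e_0+\beta e_1)$, with $\gamma=(1-\beta^2)^{-1/2}$ constant. For $d\lambda=\gamma^2ds$ we have $w=(e_0+\beta e_1)/\gamma$ and $|w|=\gamma^{-2}$. Together with $dx/d\lambda=w$, equations (\ref{ham}) form a system that is smooth in the parameter $1/\gamma$. At $1/\gamma=0$ it becomes
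\begin{equation}\label{limit}
\frac{dx^\mu}{d\lambda}=0,\qquad\frac{dy^i}{d\lambda}=0,\qquad\frac{d\pi_i}{d\lambda}=-m\,c_i .
\end{equation}
The solutions of (\ref{limit}) exist for all $\lambda$, and $m\to\infty$ because $m\geq M$. For instance, $m=M\cosh(|c|\lambda)$ if $\pi_0=0$. On any fixed interval of $\lambda$ the true solution converges uniformly to that of (\ref{limit}) as $\gamma\to\infty$. Thus we have the following alternative.

\medskip\noindent
(II) {\it If the spacetime light cones are independent of $y$, the change of $\ln m$ within a region tends to zero as the region shrinks to a point, uniformly over all worldlines. If they are not, 4D forces can raise the mass above any bound within every open region of the bulk.}

\section{Compact Extra Dimensions}

Assume (\ref{conf}) and consider twins whose worldlines have size $\epsilon$. In the radial gauge about their final event $x_0$, the rate of change of $Q(x_0,y,\pi)$ is $\{Q(x_0),H\}$. Expanding $H$ with the help of (\ref{radial}), we find that the twins differ by
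\begin{equation}\label{lead}
\Delta Q=\frac{\{Q,D_\mu Q\}}{2\sqrt Q}\,\Delta\!\!\int\xi^\mu d\tilde s
-\frac12\{Q,\cF_{\mu\nu}\}\,\Delta\!\!\int\xi^\mu dx^\nu+O(\epsilon^3),
\end{equation}
where $d\tilde s=ds/\Omega$. The leading effect is absent if
\begin{equation}\label{low}
\{Q,D_\mu Q\}=0,\qquad\{Q,\cF_{\mu\nu}\}=0 .
\end{equation}
These are the lowest of the infinitely many conditions (\ref{all}) for $\Phi=Q$. We now show that they imply all the others when the fibers are compact without boundary.

Let (\ref{low}) hold over an open set of spacetime. Let $\cC$ be the set of smooth functions of $(x,y,\pi)$, defined on the entire fibers over this set, that commute with $Q$. For $\Psi\in\cC$, differentiation of $\{\Psi,Q\}=0$ gives
\begin{equation}\label{key}
\{D_\mu\Psi,Q\}=\{D_\mu Q,\Psi\}.
\end{equation}
Both $D_\mu Q$ and $\Psi$ lie in $\cC$, so the right side lies in $\cC$ by the Jacobi identity. It is therefore constant on each orbit of the Hamiltonian $Q$ at fixed $x$. Equation (\ref{key}) then says that $D_\mu\Psi$ changes at a constant rate along the orbit. But the level sets of $Q$ are compact, so the orbit is complete and $D_\mu\Psi$ is bounded on it. The rate must vanish, and $D_\mu\Psi\in\cC$.

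It follows that $\cC$ contains all $D^lQ$ and $D^l\cF_{\mu\nu}$. Moreover, if $D^kQ$ commutes with all of $\cC$, then so does $D_\mu D^kQ$, because
\begin{equation}
\{D_\mu D^kQ,\Psi\}=D_\mu\{D^kQ,\Psi\}-\{D^kQ,D_\mu\Psi\}=0 .
\end{equation}
By induction, (\ref{all}) holds for $\Phi=Q$. Here the radial gauge covers all the fibers over a coordinate ball in spacetime, and (\ref{crit}) extends to them by analyticity. Twins in that ball therefore agree on $Q$ however far apart they drift in the fiber.

To make (\ref{low}) explicit, put $k_{ij}=\Omega^{-2}h_{ij}$ and $t_\mu=(\partial_\mu-{\cal L}_{A_\mu})k$. Let $\nabla$ be the connection of $k$ on the fiber, and move internal indices with $k$ in this section. Then $Q=M^2\Omega^2+k^{ij}\pi_i\pi_j$ and $D_\mu Q=M^2E_\mu(\Omega^2)-t_\mu{}^{ij}\pi_i\pi_j$. Separating the powers of $\pi$ gives our main result.

\medskip\noindent
(III) {\it For compact extra dimensions, some calibration of the mass has no memory if and only if equation {\rm(\ref{conf})} holds and}
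\begin{align}
\nabla_i t_{\mu jl}+\nabla_j t_{\mu li}+\nabla_l t_{\mu ij}&=0,&
\nabla_iF_{j\mu\nu}+\nabla_jF_{i\mu\nu}&=0,\label{killing}\\
\partial_iE_\mu(\Omega^2)+t_{\mu i}{}^j\partial_j\Omega^2&=0,&
F^i_{\mu\nu}\partial_i\Omega&=0.
\end{align}
{\it The mass $m$ itself has no memory if and only if $g$ is independent of $y$, each $T_\mu$ is a Killing tensor of the fiber, and each $F_{\mu\nu}$ is a Killing vector of the fiber.}

\medskip\noindent
For comparison, constancy of $m$ requires the stronger condition $K=T=0$; see equation (\ref{rate}) and [5].

Neither compactness nor analyticity can be dropped from (III). In both of the following examples $g$ is flat, $\Omega=1$, and the $J_i$ are the usual generators of rotations. First take Euclidean 3-space as the fiber, with $\cA_0=y^3J_3+x^0y^1J_1$ as the only nonzero component of $\cA$. Then $\cF=0$ and $D_0Q=2\pi_3J_3+2x^0\pi_1J_1$, so that (\ref{low}) holds. However, at $x^0=0$ we have $D_0^2Q=2\pi_1J_1+2J_3^2$ and
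\begin{equation}
\{D_0Q,D_0^2Q\}=4(\pi_2\pi_3J_1+\pi_3\pi_1J_2+\pi_1\pi_2J_3)\not\equiv0 .
\end{equation}
Next take a 2-sphere with $A=0$ and $Q=M^2+\sum_iJ_i^2+\beta_1J_1^2+\beta_2J_2^2$. Here $\beta_1$ and $\beta_2$ are smooth functions of $x^0$ that are positive for $x^0<0$ and $x^0>0$, respectively, and vanish otherwise. Again (\ref{low}) holds. For $x^0<0$ the pair $(J_2,J_3)$ rotates through the path-dependent angle $\int\beta_1J_1\,ds/m$, and for $x^0>0$ this angle affects the mass.

Suppose now that $g$ is independent of $y$ and that all the fibers are compact and Ricci-flat, as in the usual description of varying moduli. In the radial gauge about any event, $t=t_\mu$ is tangent at that event to a family of Ricci-flat metrics. If $t$ is a Killing tensor, the corresponding variation of the connection is $\delta\Gamma^l_{ij}=-\nabla^lt_{ij}$. The vanishing of the variation of the Ricci tensor then reads
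\begin{equation}
\nabla^2t_{ij}+\tfrac12\nabla_i\nabla_j\,t^l{}_l=0 .
\end{equation}
The trace of this equation shows that $t^l{}_l$ is harmonic and hence constant. Contracting with $t^{ij}$ and integrating, we obtain $\nabla t=0$; related Bochner arguments for Killing tensors may be found in [10]. Killing vectors of a compact Ricci-flat space are parallel as well [11]. Therefore {\it $m$ has no memory if and only if $T_\mu$ and $F_{\mu\nu}$ are parallel along the fibers.}

A torus with arbitrary $h_{ij}(x)$ and $A^i_\mu(x)$ satisfies this condition. If instead the holonomy is irreducible and $N\geq2$, as for holonomy $SU(n)$ or $G_2$, the condition requires $F=0$ and $T_\mu=\theta_\mu(x)h$. In the radial gauge this means $A=0$ and $h=e^{2\phi(x)}h_0(y)$. The size of such a space may vary freely, but every variation of its shape produces a second clock effect.

Both behaviors occur among exact vacuum solutions. Multiply a vacuum Bianchi IX universe, with scale factors $a_i(x^0)$, by Euclidean 3-space, and regard its 3-spheres as the fibers. Then $m^2=M^2+\sum_i\alpha_iJ_i^2$, where $\alpha_i=a_i^{-2}$ and $\{J_1,J_2\}=J_3$ cyclically, so that
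\begin{equation}
\{m^2,D_0m^2\}=4J_1J_2J_3\;(1,1,1)\cdot(\alpha\times\partial_0\alpha).
\end{equation}
For Taub's solution [12], where $a_1=a_2$, the mass varies but has no memory. For generic initial data it does have memory, since the Hamiltonian constraint confines $\partial_0\alpha$ to a quadric surface that is not contained in a plane.

\section{Memory of the Spin}

Let the particle be an ideal pointlike gyroscope with an antisymmetric bulk spin tensor $\Sigma$ such that $\Sigma(P,\cdot)=0$. In free fall $\Sigma$ is parallel transported; as in [2], we neglect the reaction of the spin on the orbit. When a 4D force acts, we adopt the Fermi-Walker rule of 4D physics, so that the axes $Y$ carried by the gyroscope obey
\begin{equation}\label{FW}
\cD Y\equiv\frac{DY}{ds}-(u\cdot Y)\,{\sf a}+({\sf a}\cdot Y)\,u=0 .
\end{equation}
The derivative $\cD$ preserves the bulk metric, and $\cD P=0$ and $\cD\Sigma=0$. With this rule the guiding force has no effect on the magnitude of spin in a flat product space. At a corner it produces a pure horizontal boost.

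Let $e_a$, $a=1,2,3$, be an orthonormal horizontal triad orthogonal to $u$. The magnitude of spin measured in the 4D rest frame is given by
\begin{equation}
\sigma^2=\tfrac12\sum_{a,b}\Sigma_{ab}^2,\qquad\Sigma_{ab}=\Sigma(e_a,e_b).
\end{equation}
Denote by $B(Z,X)$ the vertical part of the bulk covariant derivative of a horizontal field $X$ along $Z$. This is a tensor. Lowering its vertical index with $h$, we find from the Koszul formula and (\ref{KTF}) that
\begin{equation}\label{B}
B_i(E_\mu,E_\nu)=K_{i\mu\nu}-\tfrac12F_{i\mu\nu},\qquad B_i(\partial_j,E_\mu)=T_{\mu ij}.
\end{equation}
The vertical part of $\cD e_a$ is $\eta_a=B(u+v,e_a)$. Since $\cD e_a$ is orthogonal to $P$, it equals $\eta_a+h(\eta_a,v)u$ apart from a rotation of the triad, which does not affect $\sigma$. For vertical $z$, define $d_b(z)=\Sigma(z+h(z,v)u,\,e_b)$. Then
\begin{equation}\label{spin}
\frac{d\sigma^2}{ds}=2\sum_{a,b}\Sigma_{ab}\,d_b(\eta_a).
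\end{equation}
The $e_a$ and the vectors $z+h(z,v)u$ span complementary subspaces of the bulk rest space. The components $\Sigma_{ab}$ and the covectors $d_b$ can therefore be chosen independently at the initial instant.

Now suppose that some function $\Phi=f(x,y,\pi,\sigma)$, with $\partial f/\partial\sigma\neq0$ for $\sigma>0$, has no memory for twins with an arbitrary common initial velocity and spin. This covers $\sigma$, $\sigma/m$, and any position-dependent choice of units. Repeat the triangle experiment of section 2, with $w_1$, $w_2$ and the initial velocity all in one timelike horizontal plane $\Pi$. On a leg with tangent $w$, take $e_1={*w}/|w|$, where $*$ is the Hodge dual in $\Pi$, and take $e_2$ and $e_3$ fixed and orthogonal to $\Pi$.

The boosts at the corners leave $\sigma$ unchanged. To zeroth order in $\epsilon$ they are boosts in $\Pi$, which carry $u$ and the triad of one leg into those of the next and fix vertical vectors. Thus $\Sigma_{ab}$ and $d_b$ have the same values on all three legs to this order. Agreement of the twins at order $\epsilon$ requires that
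\begin{equation}
w^\mu D_\mu f+\frac{\{f,G_{\mu\nu}\}w^\mu w^\nu}{2m|w|}
+\frac1\sigma\frac{\partial f}{\partial\sigma}\sum_{a,b}\Sigma_{ab}\,d_b(|w|\eta_a)
\end{equation}
be additive on the future cone of $\Pi$, the first two terms being evaluated at fixed $\sigma$. Only the last term involves the $d_b$, so it must be additive by itself. Keeping a single pair $\Sigma_{ab}=-\Sigma_{ba}$ and a single $d_b$ nonzero, we conclude that each of the vectors
\begin{equation}
|w|\eta_a=B(w,e_a)+|w|\,B(v,e_a)
\end{equation}
is additive in $w$.

For $a=2$ the first term is linear, while $|w|$ is not additive, so $B(v,e_2)=0$. Since $v$ is arbitrary and $e_2$ can be any spacelike unit vector, $T=0$. For $a=1$ there remains $B(w,*w)/|w|$, and the elementary fact of section 2 gives $B(w,*w)=0$. As $\Pi$ is arbitrary, $B_i(u,e)=0$ whenever $u$ is timelike and $e$ is orthogonal to it. Every timelike vector is thus an eigenvector of $B_i$ relative to $g$, and $B_i$ is a multiple of $g$. By (\ref{B}), $F=0$ and (\ref{conf}) holds. In the radial gauge we then have $A=0$ and $\partial_\mu h=0$, that is,
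\begin{equation}\label{twisted}
dS^2=\Omega^2(x,y)\,\tilde g_{\mu\nu}(x)dx^\mu dx^\nu-h_{ij}(y)dy^idy^j .
\end{equation}
Conversely, for this metric $\eta_a=0$, and $\sigma$ is constant by (\ref{spin}).

Let us also ask that a calibration of the mass have no memory. For the metric (\ref{twisted}) we have $D_\mu Q=2Q\,\partial_\mu\ln\Omega$, so that
\begin{equation}
\{Q,D_\mu Q\}=-4Q\,\Omega^2h^{ij}\pi_j\,\partial_i\partial_\mu\ln\Omega .
\end{equation}
This vanishes only if $\Omega$ is a function of $y$ times a function of $x$, and the latter can be absorbed into $\tilde g$. Then $Q$ is constant along every worldline by (\ref{evol}). We conclude:

\medskip\noindent
(IV) {\it Some calibration of the spin magnitude has no memory if and only if the metric has the form {\rm(\ref{twisted})}, and in that case $\sigma$ is constant for all gyroscopes and all worldlines. Mass and spin can both be calibrated so as to have no memory if and only if the metric is a warped product, namely {\rm(\ref{twisted})} with $\Omega=\Omega(y)$.}

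\medskip
Constancy of $\sigma$ for all freely falling gyroscopes already forces $\eta_a=0$, and hence (\ref{twisted}). That conclusion does not depend on the rule (\ref{FW}). The proof of (IV) also applies to a bulk spin vector orthogonal to $P$, with $\Sigma_{ab}\,d_b$ replaced by $\Sigma_a\,d$.

This explains the final result of [2]. The 4D spin is defined there with an extra factor $dS/ds=M/m$, so for the initial data chosen there its magnitude is $\sigma_*=M\sigma/m$. Since $m_*\propto1/m$, the constancy of $\sigma_*/m_*$ is just the constancy of $\sigma$. By (IV), the latter holds for all initial data, in any dimension, for exactly the metrics (\ref{twisted}).

\section{The 5D Vacuum Models}

For $N=1$ the conditions of (I) can be solved completely, whether or not the extra dimension is compact. Write $Q=M^2\Omega^2+\kappa\pi^2$, where $\kappa=\Omega^2/h_{11}$. In the radial gauge, reparametrize $y$ so that $\kappa(x_0,y)=1$, and put $\psi(y)=\Omega^2(x_0,y)$. Setting one of the two events in (\ref{crit}) equal to $x_0$ and separating the powers of $\pi$, we find
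\begin{equation}
\partial_y\kappa=0,\qquad\partial_y\Omega^2=\kappa\,\psi',\qquad
\partial_yA_\mu=0,\qquad\psi'A_\mu=0 .
\end{equation}
Thus $\kappa=\kappa(x)$ and $\Omega^2=\kappa(x)[\rho(x)+\psi(y)]$ for some function $\rho$. If $\psi$ is constant, nothing in the metric depends on $y$, which is Kaluza's cylinder condition. Otherwise $A=0$ and, after absorbing $\kappa$ into $\tilde g$,
\begin{equation}\label{liouville}
dS^2=[\rho(x)+\psi(y)]\left[\tilde g_{\mu\nu}(x)dx^\mu dx^\nu-dy^2\right].
\end{equation}
Both families satisfy (\ref{crit}). In the first, $Q$ and $\cA_\mu$ are independent of $y$. In the second, $Q(x)-Q(x')$ is independent of $y$ and $\pi$. These are the same two families that Coll, Ferrando and S\'aez [13] obtained in classifying Killing tensors with two eigenvalues, one of which is simple.

We now impose the field equations. The metric (\ref{liouville}) is $\varphi^{-2}$ times a product metric, with $\varphi=(\rho+\psi)^{-1/2}$. By the conformal transformation law for the Ricci tensor [11], its mixed components are, up to the overall sign convention,
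\begin{equation}
\hat R_{\mu y}=\frac{3}{\varphi}\,\partial_\mu\partial_y\varphi
=\frac94\,\frac{\psi'\,\partial_\mu\rho}{(\rho+\psi)^2}.
\end{equation}
These vanish in vacuum, with or without a bulk cosmological constant. Hence $\rho$ is constant, and a redefinition of $y$ gives the warped product $dS^2=\Omega^2(y)d\tilde s^2-dy^2$. For $\hat R_{AB}=0$ the $yy$ equation is $\Omega''=0$, so that $\Omega=y/L$ after a shift of $y$. The remaining equations state that $\tilde g$ is a 4D vacuum solution with cosmological constant $3/L^2$ [2, 14]. Therefore:

\medskip\noindent
(V) {\it A 5D solution of $\hat R_{AB}=0$ admits a calibration of the mass without memory if and only if it either obeys the cylinder condition or is the canonical metric}
\begin{equation}\label{canon}
dS^2=\frac{y^2}{L^2}\,\tilde g_{\mu\nu}(x)dx^\mu dx^\nu-dy^2 .
\end{equation}

In the model (\ref{canon}) the twin experiment can be solved exactly. Equations (\ref{ham}) give $d\pi/d\tilde s=-m/L$ for every worldline. With $\pi_0=M\sinh\chi$ and $\tilde s$ measured from the start, it follows that
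\begin{equation}
m=M\cosh(\chi-\tilde s/L),\qquad y\,m={\rm const},\qquad\sigma={\rm const}.
\end{equation}
Twins that accumulate different amounts of $\tilde s$ generally meet with different values of $m$, and of $m_*\propto y$. The canonical model therefore avoids the second clock effect only if the measured mass is a function of $x$ and of $ym/L$, the constant mass in the units of $\tilde g$.

\section{Discussion}

We have determined which of the mass and spin variations caused by extra dimensions survive a direct comparison of two particles. A mass can vary without retaining any record of its past, but only when the internal geometry changes in the restricted way described by (I), or by (III) in the compact case. For the magnitude of spin there is no such intermediate possibility: in a geometry where it can vary at all, it has memory. Requiring both standards to be reproducible singles out the warped products, without appeal to any field equation.

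The analysis is classical, assumes analytic fields, and concerns test particles that are free to move in the extra dimensions. It does not apply to matter held on a brane by a transverse force. For a microscopic internal space that varies slowly, one expects quantization of the internal motion to suppress the effect adiabatically. A comparison with atomic spectra would therefore require a quantum treatment, which we have not attempted. We have also not classified the vacuum solutions that satisfy (III) for $N\geq2$.

\section*{References}

\begin{description}

\item{[1]} H. Weyl, Sitz. Preuss. Akad. Wiss., 465 (1918), with an addendum by A. Einstein.

\item{[2]} H. Liu and B. Mashhoon, Phys. Lett. A {\bf 272}, 26 (2000), gr-qc/0005079.

\item{[3]} S. S. Seahra and P. S. Wesson, Gen. Rel. Grav. {\bf 33}, 1731 (2001), gr-qc/0105041.

\item{[4]} J. Ponce de Leon, Int. J. Mod. Phys. D {\bf 12}, 757 (2003), gr-qc/0209013; Gen. Rel. Grav. {\bf 35}, 1365 (2003), gr-qc/0207108.

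\item{[5]} J. Baptista, {\it Test Particles in Kaluza-Klein Models}, arXiv:2406.09503.

\item{[6]} S. S. Seahra, Phys. Rev. D {\bf 65}, 124004 (2002), gr-qc/0204032.

\item{[7]} F. Cianfrani, I. Milillo and G. Montani, Phys. Lett. A {\bf 366}, 7 (2007), gr-qc/0701157.

\item{[8]} S. Kobayashi and K. Nomizu, {\it Foundations of Differential Geometry}, Vol. I (Interscience, New York, 1963), chapter II.

\item{[9]} T. Daud\'e, N. Kamran and F. Nicoleau, SIGMA {\bf 15}, 069 (2019), arXiv:1903.10573.

\item{[10]} K. Heil, A. Moroianu and U. Semmelmann, J. Geom. Phys. {\bf 106}, 383 (2016), arXiv:1512.03734.

\item{[11]} A. L. Besse, {\it Einstein Manifolds} (Springer, Berlin, 1987), chapter 1.

\item{[12]} A. H. Taub, Ann. Math. {\bf 53}, 472 (1951).

\item{[13]} B. Coll, J. J. Ferrando and J. A. S\'aez, J. Math. Phys. {\bf 47}, 062503 (2006), gr-qc/0601109.

\item{[14]} B. Mashhoon, H. Liu and P. S. Wesson, Phys. Lett. B {\bf 331}, 305 (1994).

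\end{description}
\end{document}
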